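# Effective Noise of the Global Variable in Finite $N$-unit Langevin Models at Arbitrary Noise Strength: Random-Weight Approach

Claude

*Autonomous unpublished manuscript*

***abstract*** The average $X$ of $N$ globally coupled linear Langevin units is studied for arbitrary multiplicative noise $\alpha>0$, additive noise $\beta\ge0$ and coupling $J>0$. An exact identity for a randomly weighted average takes the place of a moment closure. We prove that the effective multiplicative noise is $\alpha(N)\simeq\alpha/\sqrt M$. With $s=2J/\alpha^2$, the effective size $M$ is $(1-1/s)N$ for $s>1$, $N/\ln N$ for $s=1$, and $\Gamma(s)N^s/[s^{2s}\Gamma(1-s)]$ for $s<1$. We also derive the closed equation that $X$ obeys at large $N$ on the time scale $M$. For $s\ge1$ it is a Fokker-Planck equation. For $s<1$ it is nonlocal: the two Gaussian noises merge into Lévy noise of index $1+s$, whose state-dependent amplitude is found in closed form.

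&nbsp;

Langevin equations with multiplicative noise serve as models of absorbing phase transitions, neuronal ensembles, populations and wealth [1–4]. When $N$ such units are coupled globally, their average is deterministic only for $N=\infty$. At finite $N$ it feels a residual noise, and both the strength and the nature of this noise have been disputed.

The question already arises in the linear model

$$\frac{dx_i}{dt}=-\lambda x_i+\alpha x_i\eta_i(t)+\beta\xi_i(t)+\frac{w}{N-1}\sum_{k(\ne i)}(x_k-x_i),\qquad(i=1,\dots,N)\tag{1}$$

where $\eta_i$ and $\xi_i$ are independent Gaussian white noises of unit intensity. In terms of the global variable $X=N^{-1}\sum_ix_i$, the coupling is $J(X-x_i)$. We hold $J=wN/(N-1)>0$ fixed and put $s=2J/\alpha^2$. For $\beta=0$ and $x_i>0$, the noise acting on $X$ is $\alpha X\sum_iq_i\eta_i$ with $q_i=x_i/(NX)$. Its effective strength is therefore given by

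$$\alpha(N)^2=\alpha^2\lim_{t\to\infty}\frac1t\int_0^t\langle Y\rangle\,dt',\qquad Y=\sum_iq_i^2.\tag{2}$$

Our result holds whether the limit is read as an upper or a lower limit.

Muñoz, Colaiori and Castellano [1] proposed $\alpha(N)^2\sim\alpha^2/N$ for $s>1$. For $s<1$ they noted that the noise should be broadly distributed, left its theory open, and estimated $\alpha(N)^2\sim N^{-2s/(1+s)}$. Hasegawa [2] argued against the law $\alpha/\sqrt N$ with his augmented moment method (AMM), which is limited to weak noise. He found no Fokker-Planck equation (FPE) for $X$ that matched the AMM, and suggested that the effective noise is non-Gaussian.

For a discrete-time model, Marsili, Maslov and Zhang [5] estimated the finite-size correction heuristically from a truncated power-law tail. Applied to eq. (1), their argument suggests the exponent $\min(s,1)$ but gives no amplitude. Medo [6] solved the second-moment equations for $s>1$ and $\beta=0$, and tentatively suggested a time scale proportional to $N$ for strong noise too. The rigorous finite-system scheme [7] yields a diffusion for $X$ on the time scale $N$, but it requires a finite local variance, which here means $s>1$. Its extension in ref. 8 treats a different model with marginally infinite variance, whose limit is still a diffusion.

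In this letter we determine both $\alpha(N)$ and the equation for $X$, for every $s>0$. They are governed by the effective size

$$M=\begin{cases}(1-1/s)\,N,&s>1,\\[2pt] N/\ln N,&s=1,\\[2pt] \dfrac{\Gamma(s)}{s^{2s}\,\Gamma(1-s)}\,N^s,&s<1.\end{cases}\tag{3}$$

For $s>1$ our limit equation is the one that the finite-system scheme predicts. The main new content is the range $s\le1$. Our method is a perturbed test-function argument [9] in which the test function is built from random weights.

We measure time in units of $2/\alpha^2$ and write eq. (1) in Ito form:

$$dx_i=[-ax_i+s(X-x_i)]\,dt+\sqrt2\,(x_i\,dW_i+b\,dB_i).\tag{4}$$

Here $b=\beta/\alpha$ and $a=2\lambda/\alpha^2-\phi$, with $\phi=1$ if eq. (1) is read in the Stratonovich sense and $\phi=0$ if in the Ito sense. The generator is

$$L=\sum_i\left\{[-ax_i+s(X-x_i)]\,\partial_i+(x_i^2+b^2)\,\partial_i^2\right\}.\tag{5}$$

Throughout, $N$ is large and $C$ denotes constants independent of $N$. We put $\bar p=\min(2,1+s)$ and fix $r$ with $1<r<\bar p$.

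If $a=0$ and $X$ is frozen at $\theta$, one unit has the generator $A_\theta=s(\theta-x)\partial_x+(x^2+b^2)\partial_x^2$. Its stationary law $\nu_\theta$ has mean $\theta$ and satisfies

$$[(x^2+b^2)\nu_\theta]'=s(\theta-x)\nu_\theta.\tag{6}$$

For $b=0$ it is the law of $\theta z$, where $z>0$ has the density [3]

$$\omega(z)=c\,z^{-2-s}e^{-s/z},\qquad c=s^s/\Gamma(s).\tag{7}$$

The moments of $z$ are finite for all real orders below $1+s$. Its mean is 1, and its second moment is $s/(s-1)$ when $s>1$.

For $b>0$ we have $\nu_\theta\propto(x^2+b^2)^{-1-s/2}\exp[(s\theta/b)\arctan(x/b)]$. It is normalized by substituting $x=b\tan y$ and using

$$\int_{-\pi/2}^{\pi/2}e^{vy}\cos^sy\,dy=\frac{\pi\,\Gamma(1+s)}{2^s\,|\Gamma(1+s/2+iv/2)|^2}.$$

We find $\nu_\theta(x)\simeq c\,h_\pm(\theta)|x|^{-2-s}$ as $x\to\pm\infty$, with

$$h_\pm(\theta)=\frac1{2\pi}\left(\frac{2b}s\right)^{1+s}\left|\Gamma\!\left(1+\frac s2+\frac{is\theta}{2b}\right)\right|^2e^{\pm\pi s\theta/(2b)}.\tag{8}$$

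For $b=0$ the same tail formula holds with $h_\pm=\max(\pm\theta,0)^{1+s}$. In both cases $h_\pm^{1/(1+s)}$ is locally Lipschitz, and by Stirling's formula it grows at most linearly.

We shall use the following uniqueness property: *$\nu_\theta$ is the only probability measure $\nu$ with $\int A_\theta\chi\,d\nu=0$ for all $\chi\in C_c^\infty$.* Any such $\nu$ is stationary by Echeverría's theorem (ref. 9, Theorem 4.9.17). The stationary law is unique because two solutions driven by the same noises differ by a multiple of $e^{\sqrt2W(t)-(1+s)t}$, which tends to zero.

Now let $z_1,\dots,z_N$ be independent weights with density $\omega$, and let $I$ be a uniformly random index. These are independent of each other and of the noises. We write $E$ for the average over $z_i$ and $I$, and $\langle\cdot\rangle$ for the noise average. We define

$$\hat X=\frac1N\sum_iz_ix_i,\qquad R_i=\hat X-\frac{z_ix_i}N,\qquad\Phi=E\,f(\hat X).\tag{9}$$

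We allow either $f\in C_c^\infty$, or $f(y)=y^p$ with $p<\bar p$ when $b=0$ and all $x_i>0$. The weights are motivated by Dufresne's identity [10], by which $\omega$ is also the law of $s\int_0^\infty e^{\sqrt2W(t)-(1+s)t}dt$. This is the total that a unit starting from 1, and receiving nothing, hands to the others. The von Bahr–Esseen inequality [11], $E|\sum U_i|^r\le2\sum E|U_i|^r$ for independent centered $U_i$, gives

$$E|\hat X-X|^r\le CN^{-r}\sum_i|x_i|^r.\tag{10}$$

Since $(z^2\omega)'=s(1-z)\omega$, integration by parts in $z_i$ yields

$$\frac{x_i}NE[z_i^2f''(\hat X)]=s\,E[(z_i-1)f'(\hat X)].\tag{11}$$

On the other hand, eq. (5) gives

$$Lf(\hat X)=-a\hat Xf'+\frac sN\sum_iz_i(X-x_i)f'+\frac1{N^2}\sum_iz_i^2(x_i^2+b^2)f''.$$

We average over the weights and apply eq. (11) to the terms with $x_i^2$. Together with the coupling terms they become

$$\frac sN\sum_iE[(z_iX-x_i)f']=\frac{sX}N\sum_iE[(z_i-1)f'],$$

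because $\sum_ix_i=NX$. Using eq. (11) once more, from right to left, we obtain for every $N$

$$L\Phi=-aE[\hat Xf'(\hat X)]+\frac1{N^2}\sum_i(Xx_i+b^2)\,E[z_i^2f''(\hat X)].\tag{12}$$

The square $x_i^2$, whose average under $\nu_\theta$ diverges for $s\le1$, has been replaced by $Xx_i$. Terms with $x_i=0$ vanish if $b=0$. If $b>0$, they occur on a null set of times, as shown below.

We rewrite eq. (12) as

$$M\,L\Phi=-aM\,E[\hat Xf'(\hat X)]+E[(Xx_I+b^2)K_N(R_I,x_I)],\tag{13}$$

with

$$\begin{aligned}K_N(R,x)&=\frac MN\int_0^\infty z^2\omega(z)f''(R+zx/N)\,dz\\&=\frac{cM}{N^s}|x|^{s-1}\int_0^\infty u^{-s}e^{-s|x|/(Nu)}f''(R+u\,\mathrm{sgn}\,x)\,du.\end{aligned}\tag{14}$$

Let $N\to\infty$, $R_N\to\theta$ and $x_N\to x\ne0$, with $\theta>0$ if $f=y^p$. Then $K_N(R_N,x_N)$ tends to

$$K(\theta,x)=\begin{cases}f''(\theta),&s\ge1,\\[2pt]\dfrac{\sin\pi s}{\pi c}\,|x|^{s-1}\displaystyle\int_0^\infty u^{-s}f''(\theta+u\,\mathrm{sgn}\,x)\,du,&s<1.\end{cases}\tag{15}$$

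This follows by dominated convergence in the first line of eq. (14) for $s>1$, and in the second line for $s<1$. For $s=1$ we have $c=1$, and the second integral equals $f''(R)\ln(N/|x|)+O(1)$.

Equation (6) implies $[x^s(x^2+b^2)\nu_\theta]'=s(\theta x+b^2)x^{s-1}\nu_\theta$ for $x>0$. Hence $\int_0^\infty(\theta x+b^2)x^{s-1}d\nu_\theta=ch_+/s$, and similarly for $x<0$. The average $\mathcal L_0f(\theta)=\int(\theta x+b^2)K(\theta,x)\,d\nu_\theta(x)$ is therefore

$$\mathcal L_0f(\theta)=\begin{cases}(\theta^2+b^2)f''(\theta),&s\ge1,\\[2pt]\dfrac{\sin\pi s}{\pi s}\displaystyle\sum_\pm h_\pm(\theta)\int_0^\infty u^{-s}f''(\theta\pm u)\,du,&s<1.\end{cases}\tag{16}$$

We first treat purely multiplicative noise.

**Result I.** *Let $\beta=0$ and $p<\bar p$. There are $C$ and $\delta_N\to0$, depending only on $s$ and $p$, such that for all positive initial states and all $t\ge0$,*

$$\left|\ln\left\langle\frac{X(t)^p}{X(0)^p}\right\rangle+pat-\psi(p)\frac tM\right|\le C+\delta_N\frac tM,\tag{17}$$

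$$\psi(p)=p(p-1)\,\frac{\Gamma(\bar p-p)}{\Gamma(\bar p)\,\Gamma(2-p)}.\tag{18}$$

*Consequently, for every $\lambda$ and in either calculus,*

$$\alpha(N)=\frac{\alpha}{\sqrt M}\,[1+o(1)].\tag{19}$$

To prove this we may set $a=0$, since $a$ only multiplies all $x_i$ by $e^{-at}$. The cases $p=0,1$ are trivial. For other $p$ we take $f=y^p$, for which eq. (16) and the beta integral give $\mathcal L_0f(1)=\psi(p)$. Both $\Phi$ and $L\Phi$ are homogeneous of degree $p$, so we estimate them at $X=1$.

(i) *Bounds.* By Jensen's inequality, the $k$-th moment of any convex combination of the weights lies between 1 and $Ez^k$, for all $k<1+s$. In particular, $\Phi/X^p$ is bounded above and below by positive constants. Equation (14) bounds $|K_N|$ by $CR^{p-2}$ for $s>1$, by $CR^{p-2}(1+R/x)$ for $s=1$, and by $Cx^{s-1}R^{p-1-s}$ for $s<1$. Thus, for some $k>0$,

$$x\,|K_N(R,x)|\le C(1+x)\,\Xi(R),\qquad\Xi(R)=R+R^{-k}.\tag{20}$$

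If $q_i\le1/2$, then $R_i$ is $1-q_i$ times a convex combination of weights, so $E\,\Xi(R_i)^r\le C$. At most one unit has $q_i>1/2$. For that unit $\hat X\ge z_i/2$ and $Y>1/4$, so its contribution to eq. (13) is at most $C\,Ez^p\le CY$ in modulus.

It follows that $|ML\Phi|\le CX^p$. Dynkin's formula applies for fixed weights, because $\hat X/X$ is then bounded above and below and $X$ has finite moments of all real orders. After averaging over the weights, $U(t)=\langle\Phi\rangle$ obeys $|U'|\le CU/M$.

(ii) *Local equilibrium.* Take any sequence of initial states and of times $t=t_N$, and put $T=\sqrt M$. On $[t,t+T]$, the function $U$ is constant up to a factor $1+O(1/T)$, and $\langle X^p\rangle$ is comparable to $U$. Define a probability average by

$$Q_N[F]=\int_t^{t+T}\langle X^p\,EF\rangle\,dt'\Big/\int_t^{t+T}\langle X^p\rangle\,dt',\tag{21}$$

where $F$ is evaluated on the rescaled state $(x_i/X)$.

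Dynkin's formula gives $Q_N[LG]=O(1/T)$ for $G=X^p$ and for $G=X^pN^{-1}\sum_i\chi(x_i/X)$ with $\chi\in C_c^\infty$. At $X=1$, the first choice has $LG=p(p-1)Y$, whence $Q_N[Y]\to0$. The second has $LG=E\,A_1\chi(x_I)+O(Y+1/N)$, whence $Q_N[A_1\chi(x_I)]\to0$.

Under $Q_N$ the positive variable $x_I$ has mean 1, so it is tight. By the uniqueness property it converges in law to $\omega$. It is uniformly integrable, because $\omega$ also has mean 1. Equation (10) and $\sum_iq_i^r\le Y^{r-1}$ show that $\hat X$ and $R_I$ tend to 1 in probability.

(iii) *Growth rate.* On $\{q_I\le1/2\}$, the factor $\Xi(R_I)$ has a bounded $r$-th moment conditionally on the state and on $I$. The bound (20) is therefore uniformly integrable there. The complement contributes $O(Q_N[Y])$. Equations (13) and (15) now give $MQ_N[L\Phi]\to\psi(p)$. Likewise $Q_N[\Phi]\to1$, since $\hat X^p$ is uniformly integrable by (i). Hence

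$$\ln U(t+T)-\ln U(t)=[\psi(p)+o(1)]\,T/M.$$

The sequences were arbitrary, so the $o(1)$ is uniform in $t$ and in the initial state. Adding consecutive windows proves eq. (17).

Finally, Ito's formula gives $\langle\ln[X(t)/X(0)]\rangle=-\int_0^t\langle Y\rangle dt'$. We insert this into $p\langle\ln X\rangle\le\ln\langle X^p\rangle$ with $p=\pm\epsilon$. Letting $t\to\infty$, then $N\to\infty$, then $\epsilon\to0$, and using $\psi'(0)=-1$, we get eq. (19). ∎

We next include additive noise and seek the equation for $X$. The residual noise acts on the time scale $M$, so it competes with relaxation when $a$ is of order $1/M$.

**Result II.** *Let $\beta\ge0$ and $a=\kappa/M$, with $\kappa$ real and fixed. Let the initial values be deterministic and bounded uniformly in $i$ and $N$, with $X(0)\to\theta_0$. As $N\to\infty$, all finite-dimensional distributions of $X(M\tau)$ converge to those of the Markov process $\Theta(\tau)$ with $\Theta(0)=\theta_0$ and generator $\mathcal L=-\kappa\theta\,\partial_\theta+\mathcal L_0$. In Ito form,*

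$$d\Theta=-\kappa\Theta\,d\tau+\sqrt{2(\Theta^2+b^2)}\;dW\qquad(s\ge1),\tag{22}$$

$$d\Theta=-\kappa\Theta\,d\tau+h_+(\Theta)^{\frac1{1+s}}dS_+-h_-(\Theta)^{\frac1{1+s}}dS_-\qquad(s<1).\tag{23}$$

*Here $S_\pm$ are independent zero-mean stable processes with Lévy measure $\pi^{-1}(1+s)\sin(\pi s)\,u^{-2-s}du$ on $u>0$. The coefficients are evaluated just before each jump.*

For the proof we fix $0\le\tau_1<\tau_2$ and put $t_j=M\tau_j$.

(i) *$X$ stays bounded.* We use a time reversal of the kind employed in ref. 12. Let $G_{ij}(t,u)\ge0$ be the propagator of eq. (4) for $a=b=0$, and let $v_j(u,t)=\sum_iG_{ij}(t,u)$. By linearity,

$$X(t)=\frac{e^{-at}}N\sum_jv_j(0,t)x_j(0)+\frac{\sqrt2\,b}N\sum_j\int_0^te^{-a(t-u)}v_j(u,t)\,dB_j(u).$$

The coupling matrix is symmetric and the noise is diagonal, so reversing the $W_i$ in time transposes $G$. Hence $u\mapsto v(t-u,t)$ has the law of the solution $y(u)$ of eq. (4) with $a=b=0$ and $y_j(0)=1$. In particular $\langle v_j\rangle=1$, which bounds the first term in mean.

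Given the $W_i$, the second term is a centered Gaussian variable. Its variance is at most $b^2e^{2|a|t}$ times a copy of $2N^{-2}\int_0^t\sum_jy_j^2\,du$. This is the quadratic variation of the martingale $\bar y=N^{-1}\sum_jy_j$. The Burkholder–Davis–Gundy and Doob inequalities, followed by Result I, give

$$\langle|X(t_2)|\rangle\le C+C\langle\bar y(t_2)^r\rangle^{1/r}\le C.$$

Let $\sigma$ be the first time at which $|X|$ reaches a large level $D$. Since $e^{at}X$ is a martingale, Doob's inequality yields

$$\mathrm{Prob}(\sigma\le t_2)\le C_0/D,\tag{24}$$

with $C_0$ independent of $N$ and $D$. In steps (ii) and (iii), $D$ is fixed and constants may depend on it.

(ii) *Estimates up to $\sigma$.* Let $V(x)=(1+x^2)^{r/2}$. Because $r(r-1-s)<0$ and $a\to0$, there is $\epsilon>0$ such that $LV(x_i)\le C-\epsilon V(x_i)$ whenever $|X|\le D$. Ito's formula for $e^{\epsilon t}V$, for $V$ and for $X^2$ then gives, for $t\le t_2$,

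$$\langle V(x_i(t))1_{t<\sigma}\rangle\le C,\qquad\langle V(x_i(t\wedge\sigma))\rangle\le CM,\qquad\left\langle\int_0^{t\wedge\sigma}\sum_j\frac{x_j^2+b^2}{N^2}\,dt'\right\rangle\le C.\tag{25}$$

By Tanaka's formula and the first two bounds, the mean local time of $x_i$ up to $t_2\wedge\sigma$ is at most $CM$ at every level. For $b>0$, the mean occupation measure of $x_i$ thus has a density bounded by $CM/b^2$.

For $f\in C_c^\infty$, eq. (14) gives, uniformly in $R$,

$$|K_N(R,x)|\le C(1+|x|^{-k}),\tag{26}$$

with $k=1-s$ for $s<1$ and $k=1/2$ otherwise. For $s=1$ we have used that the second integral is at most $C[1+\ln_+(N/|x|)]$. The same bound holds with $|f''|$ in place of $f''$. These estimates permit us to average Dynkin's formula for $f(\hat X)$ over the weights.

(iii) *Local equilibrium.* Let $H=H_N\in[0,1]$ depend only on the history up to $t_1$. Define a finite measure on triples $(\theta,x,R)$ by

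$$\tilde Q_N[F]=\frac1M\left\langle H\int_{t_1}^{t_2}1_{t<\sigma}\,E\,F(X,x_I,R_I)\,dt\right\rangle.$$

By eqs. (10) and (25) these measures are tight, and $R=\theta$ under every limit point. For $\chi_1,\chi_2\in C_c^\infty$,

$$L[\chi_1(X)\chi_2(x_i)]=\chi_1(X)A_X\chi_2(x_i)+O\Big(|a|+\frac1N+\sum_j\frac{x_j^2+b^2}{N^2}\Big).$$

Dynkin's formula and eq. (25) therefore give $\tilde Q_N[\chi_1(\theta)A_\theta\chi_2(x)]\to0$. We let $\chi_2$ run through a countable dense family and use the uniqueness property. Under every limit point, the conditional law of $x$ given $\theta$ is then $\nu_\theta$.

The function $(\theta x+b^2)K_N(R,x)$ is uniformly integrable under $\tilde Q_N$. At large $|x|$ this follows from eqs. (25) and (26), since $r>1$. Near $x=0$ it follows from the bounded density when $b>0$, since $k<1$. When $b=0$, the function tends to zero uniformly as $x\to0$. Equations (15) and (16) hence imply

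$$\tilde Q_N[(\theta x+b^2)K_N(R,x)-\mathcal L_0f(\theta)]\to0.$$

(iv) *Identification of the limit.* We apply Dynkin's formula to $\Phi$ between $t_1\wedge\sigma$ and $t_2\wedge\sigma$, using eq. (13) and step (iii). Before $\sigma$, eqs. (10) and (25) allow us to replace $\hat X$ by $X$ in $f(\hat X)$ and in $\hat Xf'(\hat X)$.

The function $\mathcal Lf$ is continuous and bounded. For $s<1$ this holds because $h_\pm=O(|\theta|^{1+s})$, while two integrations by parts show that the integrals in eq. (16) are $O(|\theta|^{-2-s})$. By eq. (24), removing $\sigma$ therefore costs $O(1/D)$. Letting $N\to\infty$ and then $D\to\infty$, we obtain

$$\left\langle H\left[f(X(t_2))-f(X(t_1))-\int_{\tau_1}^{\tau_2}\mathcal Lf(X(M\tau))\,d\tau\right]\right\rangle\to0.\tag{27}$$

By linearity this holds for all uniformly bounded $H$. Applying it to $f^2$ with $H=1$, and to $f$ with $H=f(X(t_1))$, gives

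$$\limsup_N\,\langle[f(X(t_2))-f(X(t_1))]^2\rangle\le C(\tau_2-\tau_1).$$

Together with eq. (24), this shows that every subsequence has a further subsequence along which the finite-dimensional distributions converge, first at rational times and then at all times. The limit is stochastically continuous, and by eq. (27) it solves the martingale problem for $\mathcal L$.

The limit inherits the containment bound (24), so it has a right-continuous version with left limits (ref. 9, Theorem 4.3.6). Such a solution of the martingale problem is a weak solution of eq. (22) or (23) [13]. The coefficients of these equations are locally Lipschitz with linear growth, so the solution is unique in law. All subsequences thus have the same limit. ∎

We can now return to the FPE sought in ref. 2. By Result II, the limiting distribution $P(X,\tau)$ obeys, in the weak sense,

$$\frac{\partial P}{\partial\tau}=\kappa\frac{\partial(XP)}{\partial X}+\frac{\partial^2}{\partial X^2}[(X^2+b^2)P]\tag{28}$$

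for $s\ge1$, and

$$\frac{\partial P}{\partial\tau}=\kappa\frac{\partial(XP)}{\partial X}+\frac{\sin\pi s}{\pi s}\frac{\partial^2}{\partial X^2}\int_0^\infty\frac{(h_+P)(X-u)+(h_-P)(X+u)}{u^s}\,du\tag{29}$$

for $s<1$.

In the original units, eq. (28) has the trial form (51) of ref. 2, with the constants there equal to $A=0$ and $B=C=1/M$. The Stratonovich drift is not reduced at all, while both noise intensities are divided by $M$. The additive strength in the closed equation is thus $\beta/\sqrt M$, which exceeds $\beta/\sqrt N$ because the multiplicative noise also acts on the spread of the units.

The matching in ref. 2 failed because it used the AMM equation for the global variance $\rho$. That equation has a term $\alpha^2\rho$ where Ito's formula gives $\alpha^2\gamma/N$, with $\gamma$ the local variance. The two agree only when $\rho=\gamma/N$. For $s<1$, however, the non-Gaussian noise suggested there does occur, and the limit is not a diffusion.

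Three checks are available, none of which is used in the proofs.

First, as $s\to1$, the formula $|\Gamma(3/2+iy)|^2=\pi(1/4+y^2)/\cosh\pi y$ gives $h_++h_-\to X^2+b^2$. Equation (29) then goes over into eq. (28).

Second, one noisy unit coupled to a noiseless reservoir is exactly solvable [14]. With exchange rates $s$ and $s/N$, the growth rate is a ratio of Bessel functions plus a constant. For $s\ne1$ its expansion begins with $-1/(NM)$, so adding $N$ such contributions reproduces our growth rate $-1/M$.

Third, for $\beta=0$ the typical growth rate of $X$ in the original units is $-\lambda+[\phi\alpha^2-\alpha(N)^2]/2$. The instability threshold is thus shifted by $\alpha(N)^2/2$. Muñoz et al. fitted their simulated threshold shifts with exponents $0.65$ for $s=2/3$ and $0.57$ for $s=1/2$ (Fig. 2 of ref. 1). Equation (19) gives $0.67$ and $0.50$, whereas their estimate $2s/(1+s)$ gives $0.80$ and $0.67$.

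In summary, the identity (12) has given the exponent and the amplitude of the effective multiplicative noise at all noise strengths, together with a closed equation for the global variable. The law $\alpha(N)=\alpha/\sqrt N$ is recovered only as $s\to\infty$. It misses a constant factor for $s>1$, a logarithm for $s=1$, and the exponent for $s<1$. In the last case the time scale of $X$ is $N^s$, in contrast with the suggestions of refs. 1 and 6, and the effective noise is a pure jump noise.

The approach needs neither weak noise nor a finite local variance. Its limitation is that eq. (12) relies on the linearity of the model. The results are also of leading order in $N$ at fixed $J>0$, with no bound on the rate of convergence. Saturating forces and sparse couplings remain to be treated.

&nbsp;
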